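\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathbf V_H}
\newcommand{\K}{\mathcal K}
\newcommand{\Pext}{\mathcal P}
\newcommand{\Ts}{\mathcal T^\ast}
\newcommand{\Cs}{\mathcal C^\ast(B)}
\newcommand{\SG}{\mathcal S^\ast(\Gamma)}
\newcommand{\SGA}{\mathcal S^\ast(\Gamma,A)}
\newcommand{\hg}{\widehat\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dx}{\,dx}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

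\begin{document}

\title[The $H$-surface flow with a Plateau boundary condition]
{A short existence proof for the $H$-surface flow\\ with a Plateau boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $\partial_tu-\Delta u=-2H(u)D_1u\times D_2u$ for disks whose
boundary values parametrize a given Jordan curve monotonically. Duzaar and
Scheven proved that, if $H$ is bounded, continuous and satisfies an
isoperimetric condition, this flow has a global weak solution which
sub-converges to a conformal $H$-surface. We give a short proof of their
theorem in its full generality. The time discretization is restarted whenever
the energy has dropped by a fixed amount. Between two restarts the
approximations converge strongly, by an elementary oscillation estimate. The
construction uses no estimates for second derivatives and no higher
integrability of the gradient.
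\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The history of the problem}
Let $B$ be the unit disk, $\Gamma\subset\R^3$ a Jordan curve and $H$ a real
function on $\R^3$. Plateau's problem for the mean curvature $H$ asks for a map
$u\colon\overline B\to\R^3$ with
\begin{equation}\label{plateau}
\left\{\begin{array}{c}
\Delta u=2H(u)\,D_1u\times D_2u\quad\mbox{in }B,\\[3pt]
|D_1u|=|D_2u|\ \mbox{ and }\ D_1u\cdot D_2u=0\quad\mbox{in }B,\\[3pt]
u\mbox{ maps $\partial B$ homeomorphically onto }\Gamma.
\end{array}\right.
\end{equation}
Heinz \cite{Heinz54}, Hildebrandt \cite{Hil} and others solved it under various
smallness assumptions on $H$. Steffen \cite{Steffen} derived such results from a
single isoperimetric condition; see also Duzaar \& Steffen \cite{DSt}.

The associated heat flow with Dirichlet boundary values was treated by Rey
\cite{Rey} under a condition of Hildebrandt's type, and by B\"ogelein, Duzaar \&
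Scheven \cite{BDS,BDS2} under Steffen's condition. Recent results on this
Dirichlet problem for small initial energy are due to Cheng, Lin \& Zhou
\cite{CLZ}. A conformal limit can only be expected if the boundary values may
slide along $\Gamma$. Such a flow was introduced by Chang \& Liu \cite{CL1,CL2},
who dealt with $H=0$ and with small constant $H$. The general theorem, for
bounded continuous $H$ with an isoperimetric condition, is due to Duzaar \&
Scheven \cite{DS}. Their proof rests on $W^{2,2}$-estimates and
Calder\'on--Zygmund estimates up to the Plateau boundary, and on a version of
Rivi\`ere's regularity theorem \cite{Riv,MS}. Rupflin \cite{Rup} later
constructed a flow of cylinders with $H=0$; she uses the $W^{2,2}$-estimates of
\cite{DS} and adds estimates that hold near every boundary point. We know of no
other proof of the theorem of \cite{DS}. Here we construct the flow without any
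of these tools.

\subsection{Formulation of the problem and results}
We adopt the setting of \cite{DS}. Let $\gamma\colon S^1\to\R^3$ be a
$C^3$-embedding with image $\Gamma$, and put
$\hg(\vartheta):=\gamma(e^{i\vartheta})$. For the three-point condition let
$\Theta_k:=2\pi k/3$ and $P_k:=e^{i\Theta_k}$, and fix three points
$Q_k=\hg(q_k)$, where $\gamma$ is oriented so that $q_1<q_2<q_3<q_1+2\pi$. Let
$\Ts$ be the set of non-decreasing functions
$\varphi\in C^0\cap W^{1/2,2}_{\rm loc}(\R)$ with
\[
\varphi(\cdot+2\pi)=\varphi+2\pi,\qquad \varphi(\Theta_k)=q_k\quad(k=1,2,3).
\]
Prescribing the numbers $q_k$, and not only their classes modulo $2\pi$, makes
$\Ts$ convex, as it is understood to be in \cite{DS}. The class $\SG$ consists
of the maps $u\in W^{1,2}(B,\R^3)$ with
$u(e^{i\vartheta})=\hg(\varphi_u(\vartheta))$ for some, necessarily unique,
$\varphi_u\in\Ts$. The maps in $\SG$ with values in a set $A$ form the class
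$\SGA$. The outer variation fields at $u$ are
\[
T_u\mathcal S^\ast:=\big\{w\in W^{1,2}\cap L^\infty(B,\R^3):\
w(e^{i\vartheta})=\hg'(\varphi_u)(\psi-\varphi_u)\mbox{ for some }\psi\in\Ts\big\}.
\]
The inner variation fields form the space $\Cs$ of all
$\eta\in C^1(\overline B,\R^2)$ that are tangential on $\partial B$ and vanish
at $P_1,P_2,P_3$. Identifying $\R^2$ with $\C$, we write
$\overline\partial:=\frac12(D_1+iD_2)$ and
\[
\mathfrak h[u]:=|D_1u|^2-|D_2u|^2-2i\,D_1u\cdot D_2u,\qquad N(u):=D_1u\times D_2u .
\]
The \textbf{evolutionary Plateau problem} with initial datum $u_o$ consists of
\begin{equation}\label{flow}
\partial_tu-\Delta u=-2H(u)N(u)\quad\mbox{weakly in }B\times(0,\infty),
\qquad u(0)=u_o,
\end{equation}
and the requirement that, for a.e.\ $t>0$, the map $u(t)=u(\cdot,t)$ belongs to
$\SGA$ and satisfies
\begin{align}
&\int_B Du\cdot Dw+\Delta u\cdot w\dx\ge0
&&\mbox{for all }w\in T_{u(t)}\mathcal S^\ast,\label{neumann}\\
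&\int_B\re\big(\mathfrak h[u]\,\overline\partial\eta\big)
+\partial_tu\cdot Du\,\eta\dx=0
&&\mbox{for all }\eta\in\Cs.\label{stationary}
\end{align}
These are the \textbf{weak Neumann condition} and the \textbf{stationarity
condition}.

To state the hypotheses, recall that a \textbf{spherical current} in a closed
convex set $A$ is a functional $T(\omega)=\int_{S^2}g^\#\omega$ on smooth
compactly supported $2$-forms, where $g\in W^{1,2}(S^2,A)$. For such a $T$ there
is exactly one $i_T\in L^1(\R^3,\Z)$ with $T(\omega)=\int_{\R^3}i_T\,d\omega$
for all $\omega$, and $i_T$ vanishes outside $A$; see \cite{Steffen} and
\cite[Sect.~3]{DSt}. The mass of $T$ is denoted by $\mathbf M(T)$. We assume:
\begin{enumerate}
\item[(H1)] $A\subseteq\R^3$ is the closure of a convex $C^2$-domain, and
$\Gamma\subset A$.
\item[(H2)] $H\colon A\to\R$ is bounded and continuous, and
$|H|\le\mathcal H_{\partial A}$ on $\partial A$, where
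$\mathcal H_{\partial A}\ge0$ is the smaller principal curvature of
$\partial A$.
\item[(H3)] There are $0<c<1$ and $0<s\le\infty$ such that
$2\big|\int_A i_TH\,dy\big|\le c\,\mathbf M(T)$ for every spherical current $T$
in $A$ with $\mathbf M(T)\le s$.
\item[(H4)] $u_o\in\SGA$ and $\int_B|Du_o|^2\dx\le s(1-c)$.
\end{enumerate}
In \cite{DS} it is also assumed that $\Gamma$ lies in the interior of $A$ and
that $\partial A$ has bounded curvatures. We shall need neither assumption. The
following are Theorems 1.1 and 1.2 of \cite{DS}.

\begin{theorem}\label{thm:main}
Under {\rm(H1)--(H4)}, the problem \eqref{flow}--\eqref{stationary} has a
solution
\[
u\in C^0\big([0,\infty);L^2(B,A)\big)\cap L^\infty\big((0,\infty);W^{1,2}(B,A)\big)
\quad\mbox{with}\quad\partial_tu\in L^2\big(B\times(0,\infty),\R^3\big).
\]
In particular, $u(t)\to u_o$ in $L^2(B,\R^3)$ as $t\downarrow0$.
\end{theorem}

\begin{theorem}\label{thm:limit}
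For this solution there are times $t_j\to\infty$ such that $u(t_j)$ converges
weakly in $W^{1,2}(B,\R^3)$ to a map $u_*\in\SGA$ which satisfies
$\Delta u_*=2H(u_*)N(u_*)$ weakly and $\mathfrak h[u_*]=0$ in $B$. Moreover,
$u_*\in C^0(\overline B,\R^3)\cap C^{1,\alpha}_{\rm loc}(B,\R^3)$ for all
$\alpha\in(0,1)$. If $H$ is H\"older continuous with exponent $\alpha\in(0,1)$,
then $u_*\in C^{2,\alpha}(\overline B,\R^3)$ and $u_*$ solves \eqref{plateau}
classically.
\end{theorem}

\subsection{Technical aspects of the proofs}
As in \cite{DS}, we discretize time and minimize the $H$-energy $\E$ plus an
$L^2$-penalty in each step. The difficulty is the passage to the limit, since
none of \eqref{flow}--\eqref{stationary} is evidently stable under weak
convergence. In \cite{DS} the energy may concentrate on every time slice, so the
estimates have to be localized at the boundary and the concentration points have
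to be removed afterwards. We prevent concentration instead.

\subsubsection*{Restarting the scheme}
The isoperimetric condition shows that the defect in the $W^{1,2}$-convergence
of the approximations at time $t$ is bounded by a multiple of
$\E(u(0))-\E(u(t))$, where $u$ is their weak limit. We keep $u$ only until this
difference reaches a fixed $\delta>0$, and then start a new discretization. As
$\E$ is bounded from below, this happens finitely often.

\subsubsection*{A small defect vanishes}
On a disk with small energy, a continuous solution is close to its mean value at
the center. Together with Poincar\'e's inequality, this turns a small defect in
$W^{1,2}$ into a small defect in $L^\infty(B)$. One global test function in the
Neumann condition then gives strong convergence on all of $B$, and all three
conditions pass to the limit.

\subsubsection*{Borrowed ideas}
Restarting a flow after a definite loss of energy goes back to Struwe
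\cite{Str85}, who does so at singular times. The collar construction and the
truncation in Section~\ref{sec:volume} are variants of arguments in
\cite[Lemmas 3.3 and 4.1]{DSt}. The second order correction of test functions at
a Plateau boundary is due to Struwe \cite{Str88} and is also used in \cite{DS}.
Continuity of the discrete minimizers is obtained by Morrey's method, as in
\cite{BDS}. The subharmonicity of $|u-p|^2$ for small solutions is a classical
device of Heinz \cite{Heinz56}. Discarding the times with a large discrete
velocity is an idea of Moser \cite{Moser}.

Apart from textbook facts on Sobolev functions and the existence of $i_T$, which
is needed to state (H3), the proof of Theorem~\ref{thm:main} quotes only the
Courant--Lebesgue compactness lemma. The regularity statements in
Theorem~\ref{thm:limit} concern the stationary problem. Like \cite{DS}, we take
them from the classical theory.

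\section{Notation and preliminaries}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(B)$, and $X:=W^{1,2}\cap L^\infty(B)$
with the sum of the two norms. We put $\D_G(u):=\frac12\int_G|Du|^2\dx$,
$\D:=\D_B$ and $\Lambda:=1+\sup_A|H|$. Then $|N(u)|\le\frac12|Du|^2$, and so
$|2H(u)N(u)|\le\Lambda|Du|^2$. For maps with values in $A$, dominated
convergence gives
\begin{equation}\label{Hcont}
u_k\to u\mbox{ in }W^{1,2}\quad\Longrightarrow\quad
H(u_k)N(u_k)\to H(u)N(u)\mbox{ in }L^1 .
\end{equation}
The mean of $g$ over $G$ is $(g)_G$, and $(g)_{x,r}:=(g)_{B_r(x)}$. We use
Poincar\'e's inequality in the following form. If $G'\subset G$ are disks whose
radii have ratio at least $\frac16$, then, with an absolute constant,
\begin{equation}\label{poincare}
\fint_{G'}|g-(g)_G|^2\dx\le C\int_G|Dg|^2\dx .
\end{equation}

\subsection{Boundary values}
The first lemma is the classical consequence of the Courant--Lebesgue lemma and
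the three-point condition; see \cite[Lemma I.4.3]{Str88}.

\begin{lemma}\label{lem:CL}
A sequence in $\SGA$ with bounded Dirichlet energy has a subsequence that
converges to a map in $\SGA$ weakly in $W^{1,2}(B)$, strongly in $L^2(B)$ and
uniformly on $\partial B$.
\end{lemma}

We regard $2\pi$-periodic functions as functions on $\partial B$ and put
\[
[g]^2:=\int_{\partial B}\int_{\partial B}\frac{|g(x)-g(y)|^2}{|x-y|^2}\,dx\,dy,
\qquad \|g\|_*:=\|g\|_\infty+[g].
\]
Traces satisfy $[u]\le C\|Du\|_2$. The harmonic extension $\Pext g$ satisfies
$\|\Pext g\|_\infty\le\|g\|_\infty$ and $\|\Pext g\|_X\le C\|g\|_*$. Clearly
$[g_1g_2]\le\|g_1\|_\infty[g_2]+\|g_2\|_\infty[g_1]$, and composition with a
Lipschitz function increases $[\,\cdot\,]$ at most by its Lipschitz constant.

\begin{lemma}\label{lem:bdry}
Let $u,v\in\SG$ and $\D(u)\le L$. With constants depending only on $\gamma$, the
$q_k$ and $L$, we have
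\begin{equation}\label{lift}
\|\varphi_u-\varphi_v\|_\infty\le C\|u-v\|_{L^\infty(\partial B)},\qquad
\|\varphi_u-\id\|_*\le C .
\end{equation}
Moreover, for $\psi\in\Ts$ the map
$R(u,\psi):=\Pext\big(\hg(\psi)-\hg(\varphi_u)-\hg'(\varphi_u)(\psi-\varphi_u)\big)$
satisfies
\begin{equation}\label{remainder}
\|R(u,\psi)\|_X\le C\|\psi-\varphi_u\|_\infty\|\psi-\varphi_u\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Put $q_{k+3}:=q_k+2\pi$ for $k\in\Z$. The map $\hg$ is bi-Lipschitz on each
interval $[q_k,q_{k+2}]$, since its length is less than $2\pi$. By monotonicity,
$\varphi_u(\vartheta)$ and $\varphi_v(\vartheta')$ lie in a common interval of
this kind whenever $|\vartheta-\vartheta'|\le2\pi/3$. In that case
\[
|\varphi_u(\vartheta)-\varphi_v(\vartheta')|
\le C|u(e^{i\vartheta})-v(e^{i\vartheta'})|.
\]
The choices $\vartheta=\vartheta'$ and $u=v$ give \eqref{lift}. Now let
$\chi:=\psi-\varphi_u$, so that $|\chi|\le2\pi$. The trace of $R(u,\psi)$ is
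$\chi^2g$ with $g:=\int_0^1(1-t)\hg''(\varphi_u+t\chi)\,dt$. As $\hg''$ is
periodic and Lipschitz, \eqref{lift} gives $\|g\|_\infty\le C$ and
$[g]\le C(1+[\chi])$. The product inequality yields \eqref{remainder}.
\end{proof}

\section{The $H$-volume and the energy}\label{sec:volume}

\subsection{Definitions}
Identifying $2$-forms with vector fields $Y\in C_0^\infty(\R^3,\R^3)$, we
associate with $u\in\SGA$ the current $J_u(Y):=\int_BY(u)\cdot N(u)\dx$. We
extend $u$ to a map $\bar u\in W^{1,2}(B_2,A)$ on $B_2=B_2(0)$ by setting, on the
collar $1<\rho<2$,
\[
\bar u:=\hg(\Phi_u),\qquad
\Phi_u(\rho e^{i\vartheta}):=\vartheta+(2-\rho)\,
\Pext(\varphi_u-\id)(e^{i\vartheta}/\rho)\pmod{2\pi}.
\]
On the collar $\bar u$ takes values in $\Gamma$, so $N(\bar u)=0$ there. The
trace of $\bar u$ on $\partial B_2$ does not depend on $u$. Gluing $\bar u$ and
$\bar v$ along $\partial B_2$ therefore shows that $J_u-J_v$ is a spherical
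current in $A$ for all $u,v\in\SGA$. Let $i_{u,v}$ be its multiplicity function,
and define
\[
\V(u,v):=\int_Ai_{u,v}H\,dy,\qquad \E(u):=\D(u)+2\V(u,u_o).
\]
By uniqueness of the multiplicity function, $\V(u,v)+\V(v,w)=\V(u,w)$, and
$\V(u,v)=0$ if $J_u=J_v$. If $u=v$ outside a measurable set $G$, then
$\mathbf M(J_u-J_v)\le\D_G(u)+\D_G(v)$. In this case (H3) gives
\begin{equation}\label{iso}
2|\V(u,v)|\le c\big(\D_G(u)+\D_G(v)\big)
\qquad\mbox{provided }\D_G(u)+\D_G(v)\le s .
\end{equation}

\begin{lemma}\label{lem:homotopy}
If $u,v\in\SGA$ have Dirichlet energy at most $L$ and $v-u$ is bounded, then,
with $U_r:=u+r(v-u)$ and $C=C(\gamma,q_k,\Lambda,L)$,
\[
\Big|\V(v,u)-\int_0^1\!\!\int_BH(U_r)N(U_r)\cdot(v-u)\dx\,dr\Big|
\le C\|v-u\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $W:=\bar v-\bar u\in W_0^{1,2}\cap L^\infty(B_2)$, and extend $U_r$ to $B_2$
by $\bar u+rW$. Then
\[
\nu(g):=\int_0^1\!\!\int_{B_2}g(U_r)N(U_r)\cdot W\dx\,dr
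\]
defines a finite signed measure on $\R^3$, which is carried by the convex set
$A$. We have $\nu(\Div Y)=J_v(Y)-J_u(Y)$. For smooth $\bar u$ and
$W\in C_0^\infty(B_2)$ this identity is Stokes' theorem on $[0,1]\times B_2$. The
general case follows by approximation in $W^{1,2}$, with $W$ kept uniformly
bounded. Thus the finite measure $\nu-i_{v,u}\,dy$ has vanishing gradient and is
therefore zero. Hence $\V(v,u)=\nu(H)$. On the collar,
\[
N(U_r)=r(1-r)\det(D\Phi_u,D\Phi_v)\;\hg'(\Phi_u)\times\hg'(\Phi_v),
\]
so that $|N(U_r)\cdot W|\le C\|\varphi_u-\varphi_v\|_\infty^2|D\Phi_u||D\Phi_v|$.
By \eqref{lift}, the collar contributes at most $C\|v-u\|_\infty^2$ to $\nu(H)$.
\end{proof}

\subsection{Lower semicontinuity with a remainder}
We put $\sigma:=\frac{1+c}{1-c}$ and
\[
\K:=\{v\in\SGA:\D(v)\le\sigma\D(u_o)\},\qquad
\K_o:=\{u_o\}\cup\{v\in\K:\E(v)<\E(u_o)\}.
\]
By Lemma~\ref{lem:CL}, $\K$ is compact in $L^2(B)$. Hypothesis (H4) says that
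$(1+\sigma)\D(u_o)\le s$. Hence \eqref{iso} gives
\begin{equation}\label{coercive}
\E(v)\ge(1-c)\D(v)-c\,\D(u_o)\qquad\mbox{for }v\in\K .
\end{equation}
Since $\E(u_o)=\D(u_o)>0$, it follows that
\begin{equation}\label{strict}
\D(v)<\sigma\D(u_o)\qquad\mbox{for }v\in\K_o .
\end{equation}

\begin{lemma}\label{lem:lsc}
If $u_k\in\K$ and $u_k\to u$ in $L^2(B)$, then
\[
\E(u_k)\ge\E(u)+(1-c)\D(u_k-u)-o(1)\qquad\mbox{as }k\to\infty .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CL}, $v_k:=u_k-u$ tends to zero weakly in $W^{1,2}$ and
uniformly on $\partial B$. In particular, $\D(u_k)=\D(u)+\D(v_k)+o(1)$. Fix
$\theta\in(0,1)$ and let
\[
\tilde u_k:=u+\big(1-\theta/|v_k|\big)_+v_k,\qquad G_k:=\{|v_k|>\theta\}.
\]
The point $\tilde u_k(x)$ lies on the segment from $u(x)$ to $u_k(x)$, and
$\tilde u_k$ has the trace of $u$ for large $k$. So $\tilde u_k\in\SGA$ for these
$k$. We have $\tilde u_k=u$ outside $G_k$, and $|G_k|\to0$. As
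$y\mapsto(1-\theta/|y|)_+y$ is $1$-Lipschitz,
\[
\D_{G_k}(\tilde u_k)+\D_{G_k}(u)\le\D(v_k)+o(1)\le\sigma\D(u_o)+o(1).
\]
This is less than $s$ for large $k$, so \eqref{iso} yields
$2|\V(\tilde u_k,u)|\le c\,\D(v_k)+o(1)$. Further,
$\|u_k-\tilde u_k\|_\infty\le\theta$, and Lemma~\ref{lem:homotopy} gives
$|\V(u_k,\tilde u_k)|\le C\theta$ with $C$ independent of $k$ and $\theta$. Thus
$\E(u_k)-\E(u)\ge(1-c)\D(v_k)-2C\theta-o(1)$, and $\theta$ is arbitrary.
\end{proof}

\section{The time discrete problem}

The following notion describes both the discrete solutions and the time slices
of the flow.

\begin{definition}
Let $f\in L^2(B,\R^3)$. A map $u\in\SGA$ is \textbf{$f$-critical} if it is
continuous in the open disk $B$ and satisfies
\begin{align}
&\int_BDu\cdot Dw+\big(2H(u)N(u)+f\big)\cdot w\dx\ge0
&&\mbox{for all }w\in T_u\mathcal S^\ast,\label{VI}\\
&\int_B\re\big(\mathfrak h[u]\,\overline\partial\eta\big)+f\cdot Du\,\eta\dx=0
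&&\mbox{for all }\eta\in\Cs.\label{ST}
\end{align}
\end{definition}

Since $T_u\mathcal S^\ast$ contains the linear space $X\cap W^{1,2}_0$, the
inequality \eqref{VI} implies
\begin{equation}\label{PDE}
\Delta u=2H(u)N(u)+f,\qquad\mbox{and so}\qquad|\Delta u|\le\Lambda|Du|^2+|f|.
\end{equation}
Given this equation, \eqref{VI} is precisely the Neumann condition
\eqref{neumann}.

\begin{lemma}\label{lem:step}
Let $z\in\K_o$ and $h>0$. The functional $\F(v):=\E(v)+\frac1{2h}\|v-z\|_2^2$
has a minimizer $u$ in $\K$. It belongs to $\K_o$ and is $f$-critical for
$f:=(u-z)/h$.
\end{lemma}

\begin{proof}
A minimizer exists because $\K$ is compact in $L^2$ and $\F$ is lower
semicontinuous by Lemma~\ref{lem:lsc}. From $\F(u)\le\E(z)$ we see that $u=z$ or
$\E(u)<\E(z)$. Hence $u\in\K_o$. By \eqref{strict}, all maps in $\SGA$ whose
Dirichlet energy is close enough to $\D(u)$ are competitors.

\textbf{Step 1: Outer variations.}
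Let $w\in T_u\mathcal S^\ast$, with associated function $\psi\in\Ts$. For small
$\tau>0$ put $\psi_\tau:=\varphi_u+\tau(\psi-\varphi_u)\in\Ts$ and
\[
v_\tau:=u+\tau w+R(u,\psi_\tau),\qquad u_\tau:=\pi\circ v_\tau,\qquad
n_\tau:=v_\tau-u_\tau,
\]
where $\pi$ is the nearest point projection onto $A$. The trace of $v_\tau$ is
$\hg(\psi_\tau)$, so $u_\tau\in\SGA$. By \eqref{remainder},
$\|R(u,\psi_\tau)\|_X=O(\tau^2)$. As $\pi$ is $1$-Lipschitz and fixes $u$ and
$z$, we have
\[
\|u_\tau-u\|_\infty+\|n_\tau\|_\infty=O(\tau),\qquad
|Du_\tau|\le|Dv_\tau|,\qquad|u_\tau-z|\le|v_\tau-z| .
\]
In particular $u_\tau\wto u$ and $\limsup_{\tau\downarrow0}\D(u_\tau)\le\D(u)$,
so $u_\tau\to u$ in $W^{1,2}$.

Outside $A$ the projection is of class $C^1$. The operator norm of $D\pi(y)$ is
$\big(1+|y-\pi(y)|\,\mathcal H_{\partial A}(\pi(y))\big)^{-1}$. With (H2) we get
$|Dv_\tau|^2\ge(1+2|n_\tau||H(u_\tau)|)|Du_\tau|^2$ a.e.\ in $B$, and hence
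\begin{equation}\label{gain}
\D(u_\tau)\le\D(v_\tau)-\int_B|n_\tau||H(u_\tau)||Du_\tau|^2\dx .
\end{equation}
On the other hand, $u_\tau-u=\tau w-n_\tau+O(\tau^2)$ uniformly. By
Lemma~\ref{lem:homotopy} and \eqref{Hcont},
\begin{align*}
2\V(u_\tau,u)&=\int_B2H(u)N(u)\cdot(u_\tau-u)\dx+o(\tau)\\
&=\tau\int_B2H(u)N(u)\cdot w\dx-\int_B2H(u_\tau)N(u_\tau)\cdot n_\tau\dx+o(\tau).
\end{align*}
The last integral is bounded in modulus by the integral in \eqref{gain}.
Therefore
\[
0\le\F(u_\tau)-\F(u)\le\tau\int_BDu\cdot Dw+\big(2H(u)N(u)+f\big)\cdot w\dx+o(\tau),
\]
which proves \eqref{VI}.

\textbf{Step 2: Inner variations.}
Let $\phi_\tau$ be the flow of $\eta\in\Cs$. Then $u\circ\phi_\tau\in\K$ for
small $|\tau|$, and $J_{u\circ\phi_\tau}=J_u$, so the volume term is constant.
At $\tau=0$ the derivative of $\D(u\circ\phi_\tau)$ is
$\int_B\re(\mathfrak h[u]\overline\partial\eta)\dx$, by a change of variables,
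and the $L^2$-derivative of $u\circ\phi_\tau$ is $Du\,\eta$. This gives
\eqref{ST}.

\textbf{Step 3: Continuity.}
Choose $r_1>0$ such that $2\D_{B\cap B_{r_1}(x)}(u)\le s$ for all $x$. For
$B_r(x)\Subset B$ with $r\le r_1$, put $e(r):=\D_{B_r(x)}(u)$, and let $v$ arise
from $u$ by harmonic replacement in $B_r(x)$. Then $v\in\K$, since $A$ is convex
and $\D(v)\le\D(u)$. From $\F(u)\le\F(v)$ and \eqref{iso} we obtain
\[
(1-c)\,e(r)\le(1+c)\,\D_{B_r(x)}(v)+\frac1{2h}\int_{B_r(x)}|v-z|^2\,dy .
\]
The last term is at most $Cr$ with $C=C(u,z,h)$, by Poincar\'e's inequality for
$v-u$ and because $u-z\in L^4(B)$. Fourier expansion on $\partial B_r(x)$ shows
that $\D_{B_r(x)}(v)\le re'(r)$ for a.e.\ $r$. Thus $e\le\sigma re'+Cr$, which
means $(r^{-1/\sigma}e)'\ge-Cr^{-1/\sigma}$. As $\sigma>1$, integration gives
$e(r)\le Cr^{1/\sigma}$, locally uniformly in $x$. By Morrey's Dirichlet growth
theorem \cite[Thm.~3.5.2]{Morrey}, $u$ is continuous in $B$.
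\end{proof}

\section{An a-priori estimate}

The next lemma is the only estimate for solutions that we need. It concerns
interior disks, and continuity enters it only qualitatively.

\begin{lemma}\label{lem:osc}
There are an absolute constant $C_o$ and $\eps_o=\eps_o(\Lambda)>0$ with the
following property. Let $u\in W^{1,2}(B_r(x_o),\R^3)$ be continuous on
$\overline{B_r(x_o)}$, and let its distributional Laplacian be a function with
$|\Delta u|\le\Lambda|Du|^2+|f|$. If
\[
\eps:=\|Du\|_{L^2(B_r(x_o))}+r\|f\|_{L^2(B_r(x_o))}\le\eps_o,
\]
then $|u(x_o)-(u)_{x_o,r}|\le C_o\eps$.
\end{lemma}

\begin{proof}
By scaling we may assume $B_r(x_o)=B$. With $d(x):=1-|x|$ and
$0\le\lambda\le\frac14$, put
\[
u^\lambda(x):=\fint_Bu\big(x+\lambda d(x)y\big)\,dy,\qquad
m(\lambda):=\sup_B|u-u^\lambda| .
\]
Since $u$ is uniformly continuous, $m$ is continuous, and $m(0)=0$.

Fix $\lambda>0$ and $x\in B$, and write $\rho:=\lambda d(x)$ and
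$p:=u^\lambda(x)=(u)_{x,\rho}$. For $y\in B_\rho(x)$, the disk
$B_{\lambda d(y)}(y)$ has radius between $\frac34\rho$ and $\frac54\rho$ and lies
in $B_{3\rho}(x)\subset B$. By \eqref{poincare}, $|u^\lambda(y)-p|\le C_1\eps$,
and hence
\[
|u-p|\le M:=m(\lambda)+C_1\eps\qquad\mbox{on }B_\rho(x).
\]
Suppose that $M\le1/\Lambda$. Then, in the sense of distributions on $B_\rho(x)$,
\[
\Delta|u-p|^2=2|Du|^2+2(u-p)\cdot\Delta u\ge-2M|f| .
\]
Subtracting the Green potential of $2M|f|$ on $B_\rho(x)$, which is non-negative
and continuous, we obtain a subharmonic function. The mean value inequality and
\eqref{poincare} give
\[
|u(x)-p|^2\le\fint_{B_\rho(x)}|u-p|^2\,dy
+\frac M\pi\int_{B_\rho(x)}|f(y)|\log\frac{\rho}{|y-x|}\,dy
\le C\eps^2+CM\eps .
\]
Taking the supremum over $x$, we find $m(\lambda)^2\le C\eps^2+C\eps\,m(\lambda)$.
So, with an absolute constant $C_2$,
\[
m(\lambda)\le1/\Lambda-C_1\eps\quad\Longrightarrow\quad m(\lambda)\le C_2\eps .
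\]
Choose $\eps_o$ with $(C_1+C_2)\eps_o<1/\Lambda$. Then $m$ takes no value in the
non-empty interval $(C_2\eps,\,1/\Lambda-C_1\eps]$, and by continuity
$m(\frac14)\le C_2\eps$. In particular $|u(0)-(u)_{0,1/4}|\le C_2\eps$. One more
application of \eqref{poincare} finishes the proof.
\end{proof}

\section{A compactness principle}

\begin{lemma}\label{lem:compact}
There is $\eps_1=\eps_1(\Lambda)>0$ such that the following holds. Let $u_k$ be
$f_k$-critical, with $u_k\wto u$ in $W^{1,2}(B)$ and $f_k\wto f$ in $L^2(B)$. Let
$G\subseteq B$ be open, and suppose that
\[
\limsup_{k\to\infty}\|Du_k-Du\|_{L^2(G)}\le\eps_1 .
\]
\begin{enumerate}
\item[(i)] Then $u_k\to u$ in $W^{1,2}_{\rm loc}(G)$.
\item[(ii)] If $G=B$, then $u_k\to u$ in $W^{1,2}(B)$, and $u$ is $f$-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CL}, $u\in\SGA$, and $v_k:=u_k-u$ tends to zero in $L^2(B)$ and
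uniformly on $\partial B$. Let $K:=\sup_k\|f_k\|_2$. By \eqref{PDE}, $\Delta u_k$
is bounded in $L^1(B)$. In case (i) we fix an open set $G'\Subset G$, and in case
(ii) we put $G':=B$.

\textbf{Step 1: $v_k$ is uniformly small on $G'$.}
We require $3\eps_1\le\eps_o$, and choose $r_o>0$ such that
$\|Du\|_{L^2(B\cap B_{r_o}(x))}+r_oK\le\eps_1$ for all $x$. For large $k$ we have
$\|Dv_k\|_{L^2(G)}\le2\eps_1$. Then Lemma~\ref{lem:osc} gives
\begin{equation}\label{pointwise}
|u_k(x)-(u_k)_{x,r}|\le C_o\big(\|Du_k\|_{L^2(B_r(x))}+rK\big)\le3C_o\eps_1
\end{equation}
whenever $B_r(x)\Subset G$ and $r\le r_o$. A subsequence of $u_k$ converges
a.e., so the bound $3C_o\eps_1$ also holds for $u$, at a.e.\ $x$ and for all
these $r$. Consequently,
\begin{equation}\label{vk}
|v_k(x)|\le|(v_k)_{x,r}|+6C_o\eps_1 .
\end{equation}
For fixed $r$, the mean value in \eqref{vk} tends to zero uniformly in $x$. In
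case (i), one fixed $r$ serves for all $x\in G'$. In case (ii) we take
$r=\min\{r_o,d/2\}$ with $d:=1-|x|$, and it remains to estimate
$(v_k)_{x,d/2}$. Let $b_k:=\|v_k\|_{L^\infty(\partial B)}$. The function
$(|v_k|-b_k)_+$ belongs to $W^{1,2}_0(B)$. Its extension by zero vanishes on a
disk of radius $d$ contained in $B_{3d}(x)$. So \eqref{poincare} yields
\[
|(v_k)_{x,d/2}|\le b_k+C\|Dv_k\|_2\le b_k+2C\eps_1 .
\]
As $b_k\to0$, we have in both cases
$\limsup_k\|v_k\|_{L^\infty(G')}\le C_3\eps_1$ with an absolute constant $C_3$.
We fix $\eps_1$ so that also $C_3\eps_1<1/(4\Lambda)$. For large $k$,
\eqref{PDE} then gives
\begin{equation}\label{absorb}
|\Delta u_k||v_k|\le\tfrac12|Dv_k|^2+\omega_k\quad\mbox{on }G',\qquad
\omega_k:=\big(2\Lambda|Du|^2+|f_k|\big)|v_k| .
\end{equation}
Here $\omega_k\to0$ in $L^1(G')$, because $v_k$ is uniformly bounded on $G'$ and
tends to zero in $L^2$.

\textbf{Step 2: Strong convergence.}
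In case (i), let $0\le\zeta\in C_0^\infty(G')$ and test the equation for $u_k$
with $\zeta v_k$. Using $v_k\wto0$ and \eqref{absorb}, we obtain
\begin{equation}\label{test}
\int_B\zeta|Dv_k|^2\dx\le\int_B\zeta|\Delta u_k||v_k|\dx+o(1)
\le\tfrac12\int_B\zeta|Dv_k|^2\dx+o(1).
\end{equation}
This proves (i). In case (ii), put $R_k:=R(u_k,\varphi_u)$. By \eqref{lift} and
\eqref{remainder}, $\|R_k\|_X\to0$. For large $k$ the map $-v_k-R_k$ is bounded,
and its trace is $\hg'(\varphi_{u_k})(\varphi_u-\varphi_{u_k})$. So it is
admissible in \eqref{VI} for $u_k$, and we get
\[
\int_BDu_k\cdot Dv_k\dx\le\int_B|\Delta u_k||v_k|\dx+C\|R_k\|_X .
\]
Thus \eqref{test} holds with $\zeta\equiv1$, and $u_k\to u$ in $W^{1,2}(B)$.

\textbf{Step 3: The limit in case (ii).}
The identity \eqref{ST} passes to the limit, since $Du_k$ converges strongly and
$f_k$ weakly in $L^2$. For \eqref{VI}, let $w\in T_u\mathcal S^\ast$ with
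associated function $\psi$, and put
\[
w_k:=w+\Pext\big(\hg'(\varphi_{u_k})(\psi-\varphi_{u_k})
-\hg'(\varphi_u)(\psi-\varphi_u)\big)\in T_{u_k}\mathcal S^\ast .
\]
By \eqref{lift}, the $w_k$ are bounded in $X$ and converge to $w$ uniformly,
hence weakly in $W^{1,2}$. In view of \eqref{Hcont}, the inequality \eqref{VI}
for $(u_k,f_k,w_k)$ converges to the one for $(u,f,w)$. Finally,
\eqref{pointwise} now gives, for $r\le r_o$ and a.e.\ $x$ with $B_r(x)\Subset B$,
\[
|u(x)-(u)_{x,r}|\le C_o\big(\|Du\|_{L^2(B_r(x))}+rK\big).
\]
The right-hand side tends to zero with $r$, uniformly in $x$. So $u$ agrees
a.e.\ with the locally uniform limit of the continuous maps
$x\mapsto(u)_{x,r}$.
\end{proof}

\section{The approximation scheme; proof of Theorem \ref{thm:main}}

We fix $\delta:=\frac12(1-c)\eps_1^2$ and first construct the flow up to the time
at which the energy has dropped by $\delta$.

\begin{lemma}\label{lem:stage}
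For every $a\in\K_o$ there are $T\in(0,\infty]$ and an $L^2$-continuous curve
$u\colon[0,\infty)\to\K$ with $u(0)=a$ and
$\partial_tu\in L^2(B\times(0,\infty))$, such that $u(t)$ is
$\partial_tu(t)$-critical for a.e.\ $t\in(0,T)$, and
\[
\E(u(T))\le\E(a)-\delta\qquad\mbox{if }T<\infty .
\]
\end{lemma}

\begin{proof}
For $h>0$ let $u_{0,h}:=a$, and let $u_{j,h}\in\K_o$ be a minimizer from
Lemma~\ref{lem:step} with $z=u_{j-1,h}$. Put $u_h(0):=a$ and
\[
u_h(t):=u_{j,h},\qquad f_h(t):=\frac{u_{j,h}-u_{j-1,h}}h
\qquad\mbox{for }(j-1)h<t\le jh .
\]
Then $u_h(t)$ is $f_h(t)$-critical. We sum the inequalities
$\E(u_{j,h})+\frac1{2h}\|u_{j,h}-u_{j-1,h}\|_2^2\le\E(u_{j-1,h})$ and use
\eqref{coercive}. This gives
\begin{equation}\label{energy}
\E(u_h(t))\le\E(a),\qquad\int_0^\infty\|f_h(t)\|_2^2\,dt\le2(1+c)\D(u_o).
\end{equation}
In particular, $\|u_h(t)-u_h(t')\|_2\le C(|t-t'|+h)^{1/2}$. Since $\K$ is compact
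in $L^2$, the Arzel\`a--Ascoli argument provides a sequence $h\downarrow0$ along
which $u_h(t)\to u(t)$ in $L^2(B)$, locally uniformly in $t\ge0$. The limit is an
$L^2$-continuous curve in $\K$ with $u(0)=a$. By \eqref{energy} and summation by
parts, $f_h\wto\partial_tu$ in $L^2(B\times(0,\infty))$.

By Lemma~\ref{lem:lsc}, the set $\{t\ge0:\E(u(t))\le\E(a)-\delta\}$ is closed,
and it does not contain $0$. Let $T>0$ be its minimum, with $T:=\infty$ if it is
empty. For $0<t<T$, Lemma~\ref{lem:lsc} and \eqref{energy} give
\[
(1-c)\limsup_{h\downarrow0}\D\big(u_h(t)-u(t)\big)\le\E(a)-\E(u(t))<\delta .
\]
By the choice of $\delta$, this is the hypothesis of
Lemma~\ref{lem:compact}\,(ii). We conclude:
\begin{itemize}
\item[$(*)$] If $0<t<T$ and $\|f_h(t)\|_2$ is bounded along a subsequence, then
$u_h(t)\to u(t)$ in $W^{1,2}(B)$ along this subsequence, and $u(t)$ is
$f$-critical for some $f\in L^2(B,\R^3)$.
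\end{itemize}
By \eqref{energy} and Fatou's lemma, such a subsequence exists for a.e.\ $t$. It
remains to identify $f$ with $\partial_tu(t)$.

Let $T'<T$ and $M>0$. The times with $\|f_h(t)\|_2>M$ have measure at most
$C/M^2$, and $\D$ is bounded on $\K$. Hence
\[
\int_0^{T'}\D(u_h-u)\,dt\le
\int_0^{T'}\mathbf 1_{\{\|f_h(t)\|_2\le M\}}\,\D(u_h-u)\,dt+\frac C{M^2}.
\]
By $(*)$ and dominated convergence, the integral on the right tends to zero. As
$M$ is arbitrary, $Du_h\to Du$ in $L^2(B\times(0,T'))$. We may therefore pass to
the limit in $f_h=\Delta u_h-2H(u_h)N(u_h)$, and find
\[
\partial_tu=\Delta u-2H(u)N(u)\qquad\mbox{weakly in }B\times(0,T).
\]
This equation then holds on a.e.\ time slice. Comparison with \eqref{PDE} shows
that $f=\partial_tu(t)$ for a.e.\ $t\in(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:stage} with $a=u_o$. If $T<\infty$, then $u(T)\in\K_o$, and
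we apply the lemma again with $a=u(T)$, and so on. Each restart lowers $\E$ by at
least $\delta$. By \eqref{coercive}, we reach $T=\infty$ after at most
$(1+c)\D(u_o)/\delta$ restarts. Joining the finitely many pieces, we obtain an
$L^2$-continuous curve $u\colon[0,\infty)\to\K$ with $u(0)=u_o$ and
$\partial_tu\in L^2(B\times(0,\infty))$. It is bounded in $W^{1,2}(B)$, and
$u(t)$ is $\partial_tu(t)$-critical for a.e.\ $t>0$. Now \eqref{PDE}, \eqref{VI}
and \eqref{ST} give \eqref{flow}, \eqref{neumann} and \eqref{stationary}.
\end{proof}

\section{Convergence to an $H$-surface; proof of Theorem \ref{thm:limit}}

Since $\partial_tu\in L^2(B\times(0,\infty))$, there are times $t_j\to\infty$
such that $f_j:=\partial_tu(t_j)\to0$ in $L^2(B)$ and $u_j:=u(t_j)$ is
$f_j$-critical. By Lemma~\ref{lem:CL} we may assume that $u_j\wto u_*\in\SGA$ in
$W^{1,2}(B)$. We may also assume that the measures $|Du_j-Du_*|^2\dx$ converge
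weakly to a finite measure $\mu$ on $\overline B$. The set
$\Sigma:=\{x\in B:\mu(\{x\})\ge\eps_1^2\}$ is finite, and each point of
$B\setminus\Sigma$ lies in a disk $G\subset B$ with $\mu(\overline G)<\eps_1^2$.
Lemma~\ref{lem:compact}\,(i) shows that
\begin{equation}\label{local}
u_j\to u_*\qquad\mbox{in }W^{1,2}_{\rm loc}(B\setminus\Sigma).
\end{equation}

\subsubsection*{The equation}
By \eqref{local} and \eqref{Hcont}, $\Delta u_*=2H(u_*)N(u_*)$ in
$B\setminus\Sigma$. As points have zero capacity, there are smooth functions
$0\le\xi_n\le1$ that equal $1$ near $\Sigma$ and tend to zero in $W^{1,2}(B)$.
Testing with $(1-\xi_n)w$, where $w\in C_0^\infty(B,\R^3)$, and letting
$n\to\infty$ gives the equation on all of $B$.

\subsubsection*{Conformality}
Let $g\in C_0^\infty(B\setminus\Sigma,\C)$. We claim that
$\overline\partial\eta=g$ for some $\eta\in\Cs$. The Cauchy transform
$\eta_0:=\frac1{\pi z}*g$ is smooth, satisfies $\overline\partial\eta_0=g$ and
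vanishes at infinity. Put
\[
\eta_1(z):=\eta_0(z)-z^2\,\overline{\eta_0(1/\bar z)} .
\]
The second term is holomorphic near $\overline B$, and $\re(\bar z\eta_1)=0$ on
$\partial B$. So $\eta_1$ is tangential and $\overline\partial\eta_1=g$. The
fields $a+ibz-\bar az^2$, with $a\in\C$ and $b\in\R$, are holomorphic and
tangential. They form a real space of dimension three, and only the zero field
vanishes at all three points $P_k$. Hence one of them agrees with $\eta_1$ at
these points, and subtracting it proves the claim. Now \eqref{local} and
\eqref{ST} give
\[
\int_B\re\big(\mathfrak h[u_*]\,g\big)\dx
=\lim_{j\to\infty}\int_B\re\big(\mathfrak h[u_j]\,\overline\partial\eta\big)\dx
=-\lim_{j\to\infty}\int_Bf_j\cdot Du_j\,\eta\dx=0 .
\]
As $g$ is arbitrary, $\mathfrak h[u_*]=0$ a.e.\ in $B$.

\subsubsection*{Regularity}
We extend $H$ to $\R^3$ by $H\circ\pi$, which preserves boundedness, continuity
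and H\"older continuity. The remaining assertions are then contained in the
following classical results on the stationary problem. Let $\Gamma$ be of class
$C^3$, let $H$ be bounded and continuous, and let $v\in\SG$ be a weak solution of
$\Delta v=2H(v)N(v)$ with $\mathfrak h[v]=0$.
\begin{enumerate}
\item[(a)] $v\in C^{1,\alpha}_{\rm loc}(B)$ for all $\alpha\in(0,1)$, see
Gr\"uter \cite{Gru}, and $v\in C^0(\overline B)$, see \cite{HK} or \cite{MS}.
\item[(b)] If $H\in C^{0,\alpha}$ with $0<\alpha<1$, then
$v\in C^{2,\alpha}(\overline B)$, see \cite[Sect.~7.3]{DHKW}, and $v$ maps
$\partial B$ homeomorphically onto $\Gamma$, see \cite{Hil} or
\cite[Prop.~2.7]{SW}.
\end{enumerate}
With $v=u_*$, this completes the proof of Theorem~\ref{thm:limit}.\qed

\begin{remark}
Theorem~\ref{thm:limit} holds for every solution with the properties listed in
Theorem~\ref{thm:main}. The only further property used above is that a.e.\ time
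slice is continuous in $B$. For our solution this was part of the construction.
In general it follows from the fact that $W^{1,2}$-solutions of
$\Delta u=2H(u)N(u)+f$ with $H$ bounded and $f\in L^2$ are continuous in the
interior \cite{Riv,MS}.
\end{remark}

\end{document}
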